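\documentclass[12pt]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bs}{\mathbf{s}}
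\newcommand{\bzero}{\mathbf{0}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\DeclareMathOperator*{\argmin}{argmin}

\title[Risk minimization at arbitrary entropy]{Sharp limits of empirical risk minimization for dynamical models of arbitrary entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McGoff and Nobel proved that empirical risk minimization over a zero entropy family of dynamical models separates an ergodic signal from i.i.d.\ noise. We extend their theorem to every finite entropy and to ergodic noise. The limiting risk is bounded by a Legendre transform of distortion-rate functions. For translation invariant losses the bound is the exact worst case, apart from a degenerate endpoint, and for least squares it has a closed form. Exact separation holds for all zero entropy families and all losses if and only if one noise variable is independent of the Pinsker $\sigma$-field of the noise. Zero entropy is necessary, at every noise level, when the signal is arbitrary. It is not necessary when the signal comes from the family: least squares is then consistent at Gaussian noise level $\sigma$ if each ergodic process of the family can be perfectly filtered at level $2\sigma$. The factor $2$ is optimal.
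\end{abstract}

\maketitle

\section{Introduction}

Fitting a deterministic system to a noisy time series can fail, because a sufficiently rich system has orbits that follow the noise. McGoff and Nobel \cite{MN} showed that this does not happen when the models have zero entropy and the noise is i.i.d. Here we determine how large the failure can be when both assumptions are removed, and when there is no failure at all.

We work in the setting of \cite{MN}. A \emph{family of dynamical models} is a collection $\cD=\{(T_\theta,f_\theta):\theta\in\Theta\}$ of maps $T_\theta:\cX\to\cX$ and $f_\theta:\cX\to\R$, where $\cX$ and $\Theta$ are compact metric spaces and $T_\theta(x)$, $f_\theta(x)$ are jointly continuous in $(\theta,x)$. Fix $K_\cD$ with $|f_\theta|\le K_\cD$ for all $\theta$. The sequences available for fitting are
\[
\cU_\cD=\bigl\{(f_\theta(T_\theta^kx))_{k\ge0}:\theta\in\Theta,\ x\in\cX\bigr\}.
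\]
Let $N_n(\delta)$ be the covering number at radius $\delta$, in the maximum norm, of their initial segments of length $n$. The \emph{entropy} of the family is
\[
h(\cD)=\lim_{\delta\searrow0}\,\limsup_n\frac1n\log N_n(\delta).
\]

\subsection{Minimum risk estimates and summary of results}

Let $\bY$ be a real-valued ergodic process, and let $\ell:\R^2\to[0,\infty)$ be a lower semicontinuous loss such that
\begin{equation}\label{C1}\tag{C1}
\E\Bigl[\,\sup_{|u|\le K}\ell(u,Y_0)\Bigr]<\infty
\end{equation}
for $K=K_\cD$. The empirical risk of an orbit is
\[
R_n(\theta:x)=\frac1n\sum_{k=0}^{n-1}\ell\bigl(f_\theta(T_\theta^kx),Y_k\bigr).
\]
Measurable functions $\hat\theta_n$ of $Y_0,\dots,Y_{n-1}$ are \emph{minimum risk estimates} if $\inf_xR_n(\hat\theta_n:x)-\inf_{\theta,x}R_n(\theta:x)\to0$ almost surely. We study the case $\bY=\bV+\beps$, and ask how well the limiting parameters describe the signal $\bV$.

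The main result, Theorem \ref{Thm:Main}, bounds the risk of these parameters for any continuous loss, any ergodic noise, and any family with $h(\cD)\le h$. It also shows that the bound cannot be improved. For least squares (Corollary \ref{Cor:LS}) the answer is as follows. If the best model is at distance $\Delta_*$ from the signal, then the exact worst case for the distance of the fitted model is
\[
\rho(h)+\sqrt{\rho(h)^2+\Delta_*^2},
\]
where $\rho(h)^2$ is the part of the noise variance that can be described at rate $h$. For Gaussian white noise, $\rho(h)^2=\sigma^2(1-e^{-2h})$.

We next find the largest class of noise processes for which the conclusion of McGoff and Nobel holds unchanged (Theorem \ref{Thm:Zero}), and show that its entropy hypothesis cannot be relaxed for any nonconstant noise (Proposition \ref{Prop:Negative}). Finally, for signals generated by the family, we replace zero entropy by a weaker filtering condition that allows arbitrarily large entropy (Theorem \ref{Thm:Rec}). For least squares and Gaussian noise, this condition is necessary for recovery of the signal up to a factor of $2$ in the noise level, and that factor is optimal (Proposition \ref{Prop:Two}).

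\section{Definitions and known results}

All processes are stationary and are extended to the time set $\mathbb Z$. We write $a^n=(a_0,\dots,a_{n-1})$. Shannon entropy and mutual information are denoted by $H$ and $I$, with natural logarithms, and $H(p)$ is the binary entropy function. The Kolmogorov--Sinai entropy of a process $\bU$ is $h(\bU)$. Throughout, $\bG$ is an i.i.d.\ standard normal process and $\bs$ is an i.i.d.\ process of fair signs.

\subsection{Processes, joinings, and distortion}

Let $\cQ_\theta$ be the set of processes $(f_\theta(T_\theta^kX))_k$ for which the law of $X$ is $T_\theta$-invariant, and let $\cQ_\cD=\bigcup_\theta\cQ_\theta$. The set $\cQ_\theta$ contains almost every ergodic component of each of its members. A \emph{joining} $[\bU,\bV]$ is a stationary coupling of $\bU$ and $\bV$, and $\cJ(\bU,\bV)$ is the set of joinings. Put
\begin{gather*}
\gamma_\ell(\bU,\bY)=\min_{\cJ(\bU,\bY)}\E\,\ell(U_0,Y_0),\\
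\Theta_\ell(\bY)=\argmin_{\theta\in\Theta}\min_{\bU\in\cQ_\theta}\gamma_\ell(\bU,\bY).
\end{gather*}
The minima exist by compactness and lower semicontinuity. For an integrable process $\bZ$, the \emph{mean width} of $\cD$ is the subadditive limit
\[
\kappa(\cD:\bZ)=\lim_n\frac1n\E\sup_{u\in\cU_\cD}\sum_{k<n}u_kZ_k.
\]
We use the following facts. Numbering refers to the arXiv version of \cite{MN}.

\begin{known}[{\cite[Theorems 2.7, 4.7, 8.3 and Lemma 3.5]{MN}}]\label{Thm:A}
Let $\cD$ be a family of dynamical models.
\begin{enumerate}
\item If $\bY$ is ergodic and \eqref{C1} holds, then $\Theta_\ell(\bY)$ is nonempty and compact, and minimum risk estimates converge to it almost surely.
\item $h(\cD)=\sup\{h(\bU):\bU\in\cQ_\cD\}$.
\item If $\bZ$ is ergodic and integrable, then $\kappa(\cD:\bZ)$ is the maximum of $\E[U_0Z_0]$ over $\bU\in\cQ_\cD$ and $\cJ(\bU,\bZ)$.
\item If $h(\cD)>0$, then $\kappa(\cD:\bG)>0$.
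\end{enumerate}
\end{known}

\subsection{The observation model}

From now on we assume that
\begin{equation}\label{S}\tag{S}
\begin{gathered}
\bY=\bV+\beps,\text{ where $\bV$ and $\beps$ are independent}\\
\text{and the pair $[\bV,\beps]$ is ergodic.}
\end{gathered}
\end{equation}
The pair is ergodic whenever one process is ergodic and the other is weakly mixing. Define
\begin{gather*}
L(u,v)=\E\,\ell(u,v+\eps_0),\\
r(\theta)=\min_{\bU\in\cQ_\theta}\gamma_L(\bU,\bV),\qquad r_*=\min_\theta r(\theta).
\end{gather*}
Thus $r(\theta)$ is the risk of model $\theta$ when it may be aligned with the signal but not with the noise, and $\Theta_L(\bV)=\{\theta:r(\theta)=r_*\}$. The result to be improved is the following. It is stated in \cite{MN} with two further integrability conditions, which we will not need.

\begin{known}[{\cite[Theorem 4.1]{MN}}]\label{Thm:B}
If \eqref{C1} holds, $\beps$ is i.i.d., and $h(\cD)=0$, then minimum risk estimates converge almost surely to $\Theta_L(\bV)$.
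\end{known}

Let $\Pi$ be the \emph{Pinsker $\sigma$-field} of $\beps$, that is, its largest factor of zero entropy. It contains the tail $\sigma$-field of every finite-valued factor of $\beps$ \cite{Glasner}. We write $\nu$ for the conditional law of $\eps_0$ given $\Pi$, which is a random probability measure on $\R$.

\section{Signal plus noise at arbitrary entropy}

The quantitative results use the condition
\begin{equation}\label{C2}\tag{C1$'$}
\text{$\ell$ is continuous, and \eqref{C1} holds for every $K$.}
\end{equation}

\begin{defn}
For a function $d(u,v,z)$ and $h>0$, the \emph{distortion-rate function} of $[\bV,\beps]$ is
\[
D(h:d)=\inf_{n\ge1}\ \inf_{C\subset\R^n,\ |C|\le e^{nh}}\ \E\Bigl[\min_{c\in C}\frac1n\sum_{k<n}d(c_k,V_k,\eps_k)\Bigr].
\]
At rate zero we set
\[
D(0:d)=\E\Bigl[\inf_{u\in\R}\int d(u,V_0,z)\,\nu(dz)\Bigr].
\]
The value $-\infty$ is allowed. We write $D(h:\ell)$ when $d(u,v,z)=\ell(u,v+z)$. With $d_\lambda(u,v,z)=\lambda\,\ell(u,v+z)-L(u,v)$, let
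\[
\Phi_{\bV}(h,r)=\inf_{\lambda\ge0}\bigl\{\lambda r-D(h:d_\lambda)\bigr\}.
\]
\end{defn}

The function $\Phi_{\bzero}$, which corresponds to the zero signal, depends only on the loss and the noise.

\begin{thm}\label{Thm:Main}
Assume \eqref{S} and \eqref{C2}, and let $0\le h<\infty$.
\begin{enumerate}
\item If $h(\cD)\le h$, then minimum risk estimates converge almost surely to the set $\{\theta:r(\theta)\le\Phi_{\bV}(h,r_*)\}$.
\item If $\ell(u,y)$ depends only on $y-u$, then $\Phi_{\bV}\le\Phi_{\bzero}$.
\item Let $\bV=\bzero$, let $r=L(a,0)$ for some $a\in\R$, and suppose $r>D(h:\ell)$. For each $y<\Phi_{\bzero}(h,r)$ there is a family of at most two models, with $h(\cD)\le h$ and $r_*=r$, whose minimum risk estimates converge almost surely to a parameter $\theta$ with $r(\theta)>y$.
\end{enumerate}
\end{thm}

\begin{rmk}
Suppose the loss is translation invariant. By the intermediate value theorem, every possible value of $r_*$ has the form $L(a,0)$. One always has $L(a,0)\ge D(h:\ell)$, with equality only if no code of rate $h$ fits the noise better than the constant $a$. Apart from this endpoint, $\Phi_{\bzero}(h,r)$ is therefore the exact supremum of the limiting risk over all signals and all families with $h(\cD)\le h$ and $r_*=r$.
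\end{rmk}

At zero entropy continuity of the loss is not needed, and we obtain the following extension of Theorem \ref{Thm:B}.

\begin{thm}\label{Thm:Zero}
Assume \eqref{S} and \eqref{C1}. If $h(\cD)=0$ and $\eps_0$ is independent of $\Pi$, then $\Theta_\ell(\bY)=\Theta_L(\bV)$. In particular, minimum risk estimates converge almost surely to $\Theta_L(\bV)$.
\end{thm}

Neither hypothesis can be weakened. We say that \emph{separation fails} if $\Theta_\ell(\bY)\cap\Theta_L(\bV)=\emptyset$. This is impossible for a family with only one model, so we allow one competitor: let $\cD^a$ be $\cD$ together with a model whose observation function is the constant $a$.

\begin{prop}\label{Prop:Negative}
Let $\beps$ be ergodic.
\begin{enumerate}
\item If $\eps_0$ is not independent of $\Pi$, then separation fails for the zero signal, some bounded continuous loss, and some zero entropy family of two models.
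\item If $\eps_0$ is nonconstant and $\cD$ is any family with $h(\cD)>0$, then separation fails for some $\cD^a$, some i.i.d.\ signal, and some bounded continuous loss.
\item If, moreover, $\beps$ is i.i.d.\ with mean zero and finite variance, then \textup{(2)} holds with the squared loss.
\end{enumerate}
\end{prop}

The negative result in \cite[Proposition 4.5]{MN} concerns signals from the family and Gaussian noise of large variance. Parts (2) and (3) use signals outside the family, and apply to noise of any size.

\subsection{The squared loss}

Let $\ell(u,y)=(u-y)^2$, let $V_0$ and $\eps_0$ be square integrable, and let $\E\eps_0=0$. Put
\[
\Delta(\theta)=\min_{\bU\in\cQ_\theta}\gamma_\ell(\bU,\bV)^{1/2},\qquad\Delta_*=\min_\theta\Delta(\theta),
\]
so that $r(\theta)=\E\eps_0^2+\Delta(\theta)^2$. Let $D_2(h)$ be the distortion-rate function for $d(u,v,z)=(u-z)^2$, and define $\rho(h)\ge0$ by
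\[
\rho(h)^2=\E\eps_0^2-D_2(h).
\]
In particular, $\rho(0)$ is the $L^2$ norm of $\E[\eps_0\mid\Pi]$.

\begin{cor}\label{Cor:LS}
If $h(\cD)\le h<\infty$, then least squares estimates converge almost surely to the set of $\theta$ such that
\begin{equation}\label{Eqn:LS}
\Delta(\theta)\le\rho(h)+\sqrt{\rho(h)^2+\Delta_*^2}.
\end{equation}
For each noise process, each $h\ge0$, and each value of $\Delta_*\ge0$, the right side cannot be replaced by a smaller number. Consequently, least squares estimates converge to $\Theta_\ell(\bV)$ for all signals and all zero entropy families if and only if $\E[\eps_0\mid\Pi]=0$.
\end{cor}

\section{Recoverable families}

We now give a condition under which a family of positive entropy is consistent for its own signals.

\begin{defn}
Let $\tau>0$. A process $\bU$ is \emph{$\tau$-recoverable} if $U_0$ is almost surely a measurable function of $\bU+\tau\bG$, where $\bG$ is independent of $\bU$. A family $\cD$ is $\tau$-recoverable if every ergodic process in $\cQ_\cD$ is.
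\end{defn}

The function in this definition may depend on the law of $\bU$ and on the entire two-sided noisy sequence. By Furstenberg's disjointness and filtering theorems \cite{Furstenberg}, a zero entropy family is $\tau$-recoverable for every $\tau$. The process $\bG$ serves only to test the family, and the actual noise need not be Gaussian. We call $\beps$ \emph{$\sigma$-subgaussian} if $\E\exp\langle a,\eps^n\rangle\le\exp(\sigma^2|a|^2/2)$ for all $n$ and $a\in\R^n$.

\begin{thm}\label{Thm:Rec}
Assume \eqref{S} and \eqref{C2}, and let $\cD$ be $\tau$-recoverable.
\begin{enumerate}
\item Suppose that $\bV\in\cQ_\cD$, and that for some $\beta>0$,
\begin{equation}\label{Eqn:Central}
\E\exp\Bigl\{\beta\sum_{k<n}\bigl[\ell(v_k,v_k+\eps_k)-\ell(u_k,v_k+\eps_k)\bigr]\Bigr\}\le e^{-|u-v|^2/(2\tau^2)}
\end{equation}
for all $n$ and $u,v\in[-K_\cD,K_\cD]^n$. Then minimum risk estimates converge almost surely to $\{\theta:\bV\in\cQ_\theta\}$. Moreover, almost surely, $R_n(\hat\theta_n:\hat x_n)-\inf_{\theta,x}R_n(\theta:x)\to0$ implies
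\begin{equation}\label{Eqn:Track}
\frac1n\sum_{k<n}\bigl(f_{\hat\theta_n}(T_{\hat\theta_n}^k\hat x_n)-V_k\bigr)^2\to0.
\end{equation}
\item Suppose that $\ell$ is the squared loss and that $\beps$ is $\sigma$-subgaussian with $2\sigma\le\tau$. Then \eqref{Eqn:Central} holds. If $2\sigma<\tau$, then, whether or not $\bV\in\cQ_\cD$, least squares estimates converge almost surely to
\[
\bigl\{\theta:\Delta(\theta)^2\le(1-2\sigma/\tau)^{-1}\Delta_*^2\bigr\}.
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{Cor:Threshold}
Let $\beps=\sigma\bG$. Each statement below implies the next.
\begin{enumerate}
\item[(a)] $\cD$ is $2\sigma$-recoverable.
\item[(b)] For every ergodic $\bV\in\cQ_\cD$, least squares fits satisfy \eqref{Eqn:Track} almost surely.
\item[(c)] $\cD$ is $\sigma$-recoverable.
\end{enumerate}
\end{cor}

Thus least squares, which does not know the law of the signal, tolerates at least half the noise level tolerated by filters that do.

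\begin{prop}\label{Prop:Two}
Let $\sigma>0$.
\begin{enumerate}
\item There are $2\sigma$-recoverable families of arbitrarily large entropy.
\item For every $0<c<2$ there is a $c\sigma$-recoverable family with $\Theta=\{0,1\}$ and $\bzero\in\cQ_0\setminus\cQ_1$ for which least squares estimates based on $\bY=\bzero+\sigma\bG$ converge almost surely to $1$.
\end{enumerate}
\end{prop}

\section{Examples}

\begin{example}(Dependent noise)
The $\sigma$-field $\Pi$ is trivial for $\alpha$-mixing processes and for all factors of i.i.d.\ processes. The latter include linear processes with long memory and Gaussian processes having a spectral density. Theorem \ref{Thm:Zero} applies to these with any ergodic signal. The variable $\eps_0$ can also be independent of a nontrivial $\Pi$; see \cite{LLR}.
\end{example}

\begin{example}(Independent noise)
If $\beps$ is i.i.d., $\bV=\bzero$, and $h>0$, the source coding theorem \cite{Berger} gives
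\[
D(h:d_\lambda)=\inf\bigl\{\E\,d_\lambda(U,0,\eps_0):U\text{ finite-valued},\ I(U;\eps_0)\le h\bigr\}.
\]
Hence $\Phi_{\bzero}$ is determined by a problem involving one noise variable. For any signal and any continuous loss with values in $[0,B]$, the choice $\lambda=1$ and Hoeffding's lemma give $\Phi_{\bV}(h,r)\le r+B\sqrt{h/2}$.
\end{example}

\begin{example}(Gaussian noise and the full logistic family)
If $\beps=\sigma\bG$, then $D_2(h)=\sigma^2e^{-2h}$ \cite{Berger}. For signals from the family, the optimal bound is therefore
\[
\Delta(\theta)^2\le4\sigma^2(1-e^{-2h}).
\]
The maps $x\mapsto ax(1-x)$, $0\le a\le4$, observed directly on $[0,1]$, form a family of entropy $\log2$, and the bound gives $\Delta(\theta)^2\le3\sigma^2$.
\end{example}

\begin{example}(Robust losses)
Let $\beps$ be i.i.d. Suppose that $\ell$ is $B$-Lipschitz in $u$ and that $L(u,v)-L(v,v)\ge c(u-v)^2$ on $[-K_\cD,K_\cD]^2$ for some $c>0$. Hoeffding's lemma gives \eqref{Eqn:Central} with $\beta=c/B^2$ and $\tau=B/c$. This covers the absolute loss for integrable noise with median zero and a density bounded below near zero.
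\end{example}

\section{Discussion and related work}

The closest work is \cite{MN}, which builds on the variational analysis in \cite{MN2}. We follow it in lifting an optimal joining to a joining of model, signal, and noise. Lemma \ref{Lemma:Pinsker} is a form of the relative disjointness of zero entropy systems over the Pinsker factor, which goes back to Furstenberg \cite{Furstenberg}; see \cite{Glasner}. The condition $\E[\eps_0\mid\Pi]=0$ is known to govern orthogonality to zero entropy sequences \cite{KKLR}. Finite-valued processes satisfying it are studied in \cite{LLR}, where independence of one coordinate from $\Pi$ also appears.

Bounds on overfitting in terms of mutual information are due to Russo and Zou \cite{RZ} and Xu and Raginsky \cite{XR}. Rate-distortion refinements appear in \cite{MGYA,Liu}. Denoising by lossy compression is studied in \cite{Donoho,SOW}, where the code is adapted to the observed process. In Theorem \ref{Thm:Main} the family is arbitrary, and the extremal families are built from codes for the noise. Our passage from block codes to stationary codes is that of Gray, Neuhoff, and Ornstein \cite{GNO}.

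Condition \eqref{Eqn:Central} is a strong form of the central condition \cite{vE}, and the constant $2$ is the one familiar from the Bhattacharyya bound. Recent finite-dimensional results relate Gaussian width to integrated Bayes error \cite{Zadik,IMMSE}; we do not use them. Recovery of signals from an infinite noisy record is studied in \cite{LPP}, and zero-error transmission of positive entropy processes goes back to Kieffer \cite{Kieffer}. Proposition \ref{Prop:Two} uses iterated and concatenated codes in the manner of Elias \cite{Elias} and Forney \cite{Forney}.

\subsection{Limitations}

We obtain no rates of convergence. For a loss that is not translation invariant, we do not claim that $\Phi_{\bV}$ is optimal for every signal. Proposition \ref{Prop:Negative} shows that each hypothesis of Theorem \ref{Thm:Zero} is optimal, but it does not decide separation for a given zero entropy family when $\eps_0$ depends on $\Pi$. Finally, recoverability is a real restriction: homoclinic orbits can prevent the removal of Gaussian noise by any method \cite{Lalley}.

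\section{Upper bounds (proofs)}

A joining $[\bU,\bV,\beps]$ will be called \emph{admissible} if $\bV$ and $\beps$ are independent under it. Every joining $[\bU,\bY]$ comes from an admissible one with $\bY=\bV+\beps$: take $\bU$ and $[\bV,\beps]$ to be conditionally independent given $\bY$. In the other direction, adjoining independent noise to a joining $[\bU,\bV]$ shows that
\begin{equation}\label{Eqn:Easy}
\gamma_\ell(\bU,\bY)\le\gamma_L(\bU,\bV).
\end{equation}
It follows that for each $\theta\in\Theta_\ell(\bY)$ there is an admissible joining with
\begin{equation}\label{Eqn:Basic}
\bU\in\cQ_\theta,\qquad\E\,\ell(U_0,Y_0)\le r_*,\qquad\E L(U_0,V_0)\ge r(\theta).
\end{equation}

\begin{lemma}\label{Lemma:Pinsker}
If $[\bU,\bV,\beps]$ is admissible and $h(\bU)=0$, then the conditional law of $\eps_0$ given $U_0$, $V_0$, and $\Pi$ is $\nu$.
\end{lemma}

\begin{proof}
Let $\xi_k=q(\eps_k)$, where $q$ is measurable with finite range. Let $\eta_0$ be a pair consisting of a finite-valued function of $U_0$ and a finite-valued $\Pi$-measurable variable. The process $(\eta_k)$ of its shifts is a joining of two zero entropy processes, so it has zero entropy. For $m,n\ge1$, the chain rule and the independence of $\bV$ and $\beps$ give
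\begin{align*}
nH(\xi_0\mid\xi_j,\ j\le-m)&\le H(\xi_0,\xi_m,\dots,\xi_{(n-1)m})\\
&=H(\xi_0,\xi_m,\dots,\xi_{(n-1)m}\mid\bV)\\
&\le H(\eta^{nm})+nH(\xi_0\mid\eta_0,V_0).
\end{align*}
Divide by $n$, let $n\to\infty$, and then let $m\to\infty$. Since the tail $\sigma$-field of $(\xi_k)$ is contained in $\Pi$, we get $H(\xi_0\mid\Pi)\le H(\xi_0\mid\eta_0,V_0)$. Letting $\sigma(\eta_0)$ increase to $\sigma(U_0)\vee\Pi$ yields
\[
H(\xi_0\mid\Pi)\le H(\xi_0\mid U_0,V_0,\Pi).
\]
Hence $\xi_0$ and $(U_0,V_0)$ are conditionally independent given $\Pi$. As $q$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Zero}]
Let $\bU\in\cQ_\cD$. Then $h(\bU)=0$ by Theorem \ref{Thm:A}(2). By hypothesis $\nu$ is the law of $\eps_0$, so Lemma \ref{Lemma:Pinsker} shows that $\eps_0$ is independent of $(U_0,V_0)$ in every admissible joining. In such a joining $\E\,\ell(U_0,Y_0)=\E L(U_0,V_0)\ge\gamma_L(\bU,\bV)$. Thus equality holds in \eqref{Eqn:Easy} for all $\bU\in\cQ_\cD$, and $\Theta_\ell(\bY)=\Theta_L(\bV)$. Convergence follows from Theorem \ref{Thm:A}(1).
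\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}, parts (1) and (2)]
Fix $\lambda\ge0$ and write $d=d_\lambda$. By \eqref{C2} and dominated convergence, $u\mapsto d(u,V_0,\eps_0)$ is almost surely continuous and has an integrable envelope on each bounded interval. The same holds for $u\mapsto\int d(u,V_0,z)\,\nu(dz)$.

Let $\theta\in\Theta_\ell(\bY)$, and take a joining as in \eqref{Eqn:Basic}. We claim that
\begin{equation}\label{Eqn:Converse}
\E\,d(U_0,V_0,\eps_0)\ge D(h:d).
\end{equation}
If $h=0$, the left side equals $\E\int d(U_0,V_0,z)\,\nu(dz)$ by Lemma \ref{Lemma:Pinsker}, and the claim follows.

Suppose $h>0$. Let $\delta>0$, and let $t\in(0,1)$ be rational. Since $h(\cD)<h/t$, we may choose $n$ with $n/t\in\N$ and a set $C\subset[-K_\cD,K_\cD]^n$ with $|C|\le e^{nh/t}$ such that $U^n$ is almost surely within $\delta$ of $C$ in the maximum norm. Pad the words of $C$ with zeros to length $n/t$. The resulting set is allowed in the definition of $D(h:d)$, so
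\[
D(h:d)\le t\bigl(\E\,d(U_0,V_0,\eps_0)+\E\,\omega_\delta\bigr)+(1-t)\,\E\,d(0,V_0,\eps_0),
\]
where $\omega_\delta$ is the modulus of continuity of $d(\cdot,V_0,\eps_0)$ on $[-K_\cD,K_\cD]$. Letting $\delta\to0$ and $t\to1$ proves \eqref{Eqn:Converse}.

Combining \eqref{Eqn:Basic} and \eqref{Eqn:Converse}, we obtain
\[
r(\theta)\le\lambda\,\E\,\ell(U_0,Y_0)-\E\,d_\lambda(U_0,V_0,\eps_0)\le\lambda r_*-D(h:d_\lambda).
\]
Taking the infimum over $\lambda$ and applying Theorem \ref{Thm:A}(1) gives (1).

For (2), note that $d_\lambda(u,v,z)=d_\lambda(u-v,0,z)$, and that \eqref{C2} for the zero signal follows from \eqref{C2} for $\bV$ by Fubini's theorem. Thus $D(0:d_\lambda)$ does not depend on the signal. If $h>0$, condition on $V^n=v$. The law of $\eps^n$ is unchanged, and the conditional distortion of a set $C$ equals the distortion of $C-v$ for the zero signal. Hence $D(h:d_\lambda)$ is at least its value for the zero signal, which gives (2).
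\end{proof}

\section{Optimality and negative results (proofs)}

We use the Jewett--Krieger theorem \cite{Glasner}: every ergodic invertible system on a standard probability space is isomorphic to a uniquely ergodic homeomorphism of a compact metric space. For a periodic system one takes a finite orbit.

\begin{lemma}\label{Lemma:Model}
Let $[\bU,\beps]$ be a joining in which $\bU$ is ergodic and $|U_0|\le K$. There are models $(T,f_i)$, $i\ge1$, of entropy at most $h(\bU)$ and with $|f_i|\le K$, each having exactly one associated process $\bU^{(i)}$. These processes can be joined with $[\bU,\beps]$ so that $U_0^{(i)}\to U_0$ almost surely.
\end{lemma}

\begin{proof}
Let $(\cX,T,\mu)$ be a uniquely ergodic system isomorphic to $\bU$. Then $U_k=F(T^kX)$, where $|F|\le K$ and $X\sim\mu$ is the image of $\bU$ under the isomorphism. By the variational principle, $T$ has topological entropy $h(\bU)$. Choose continuous $f_i$ with $|f_i|\le K$ and $f_i\to F$ $\mu$-almost everywhere, and put $U_k^{(i)}=f_i(T^kX)$.
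\end{proof}

\subsection{Optimality of the risk bound}

\begin{proof}[Proof of Theorem \ref{Thm:Main}, part (3)]
If $y<r$, the constant model $a$ alone will do. Assume $y\ge r$.

Let $\zeta_k=\zeta_0+k\alpha$ be a circle rotation, with $\zeta_0$ uniform and independent of $\beps$. Since $\beps$ has only countably many eigenvalues, we can choose an irrational $\alpha$ for which $(\eps_k,\zeta_k)_k$ is ergodic.

\emph{Step 1: a code that overfits.} For $h>0$, a \emph{code} is a random vector $W^n=q(\eps^n)$ of any length $n$, where $q$ takes at most $e^{nh}$ values. For $h=0$, a code is a finite-valued random variable $W_0$ that is measurable with respect to $\Pi\vee\sigma(\zeta_0)$, and $n=1$. Let $\mathcal A\subset\R^2$ be the closure of the set of pairs
\[
\Bigl(\frac1n\sum_{k<n}\E\,\ell(W_k,\eps_k),\ \frac1n\sum_{k<n}\E L(W_k,0)\Bigr)
\]
arising from codes. This set is convex. Indeed, for $h>0$ concatenation gives all rational convex combinations of two codes. For $h=0$ one splits the circle into two arcs and uses one code on each, after rescaling the arc. Moreover,
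\begin{equation}\label{Eqn:Support}
\inf_{x\in\mathcal A}(\lambda x_1-x_2)=D(h:d_\lambda),\qquad\inf_{x\in\mathcal A}x_1=D(h:\ell).
\end{equation}
For $h>0$ this is the definition. For $h=0$, the inequalities $\ge$ follow by conditioning on $\Pi$ and $\zeta_0$. For the reverse inequalities, let $W_0$ minimize $\int d(u,0,z)\,\nu(dz)$ over the first $i$ rational numbers $u$, where $d$ is the function in question, and use monotone convergence as $i\to\infty$.

We claim that $\mathcal A$ meets the open quadrant $\{x_1<r,\ x_2>y\}$. If it does not, there are $\lambda,\mu\ge0$, not both zero, such that $\lambda x_1-\mu x_2\ge\lambda r-\mu y$ on $\mathcal A$. The case $\mu=0$ contradicts $r>D(h:\ell)$, so we may take $\mu=1$. Then \eqref{Eqn:Support} gives $\lambda r-D(h:d_\lambda)\le y$, which contradicts $y<\Phi_{\bzero}(h,r)$. Hence the pair of some code lies in the quadrant.

\emph{Step 2: a stationary code.} We construct a finite-valued factor $\bU$ of $(\eps_k,\zeta_k)_k$ such that
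\begin{equation}\label{Eqn:Strict}
h(\bU)\le h,\qquad\E\,\ell(U_0,\eps_0)<r,\qquad\E L(U_0,0)>y.
\end{equation}
If $h=0$, take the shifts of $W_0$. If $h>0$, Rokhlin's lemma provides a subset $B$ of the circle whose translates $B+k\alpha$, $0\le k<n$, are disjoint and have total measure $t$ arbitrarily close to one. Whenever $\zeta_k\in B$, set
\[
(U_k,\dots,U_{k+n-1})=q(\eps_k,\dots,\eps_{k+n-1}),
\]
and set all remaining coordinates equal to zero. The visits to $B$ form a zero entropy process. Given these visits, $U^N$ takes at most $e^{(N+2n)h}$ values, so $h(\bU)\le h$. By independence of $\zeta_0$ and $\beps$, the two expectations in \eqref{Eqn:Strict} equal $t$ times those of the code, plus $(1-t)L(0,0)$. Thus \eqref{Eqn:Strict} holds for $t$ near one.

\emph{Step 3: the family.} The process $\bU$ is ergodic. By Lemma \ref{Lemma:Model} and dominated convergence, there is a model of entropy at most $h$ whose only process $\bU'$ satisfies $\gamma_\ell(\bU',\beps)<r$ and $\E L(U_0',0)>y$. Give this model the parameter $1$, and give the constant model $a$, on the same state space, the parameter $0$. Then $h(\cD)\le h$ and $r(1)>y\ge r=r(0)$, so $r_*=r$. The constant model has $\ell$-distortion $r$ from $\bY=\beps$. Hence $\Theta_\ell(\bY)=\{1\}$, and Theorem \ref{Thm:A}(1) completes the proof.
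\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:LS}]
Write $w=\E\eps_0^2$ and $\rho=\rho(h)$, and take the zero signal. Then $d_\lambda(u,0,z)=\lambda(u-z)^2-u^2-w$, so $D(h:d_\lambda)=-\infty$ for $\lambda<1$. For $\lambda>1$,
\[
d_\lambda(u,0,z)=\frac{\lambda^2}{\lambda-1}\Bigl[\Bigl(\frac{\lambda-1}{\lambda}u-z\Bigr)^2-z^2\Bigr]+\lambda z^2-w.
\]
Rescaling $u$ gives $D(h:d_\lambda)=(\lambda-1)w-\lambda^2\rho^2/(\lambda-1)$. The function $\lambda\mapsto\lambda r-D(h:d_\lambda)$ is convex, so omitting $\lambda=1$ does not change its infimum. With $t=\lambda-1$,
\begin{align*}
\Phi_{\bzero}(h,w+\Delta_*^2)-w
&=\inf_{t>0}\Bigl\{\Delta_*^2+2\rho^2+t(\Delta_*^2+\rho^2)+\frac{\rho^2}{t}\Bigr\}\\
&=\Bigl(\rho+\sqrt{\rho^2+\Delta_*^2}\Bigr)^2.
\end{align*}
Parts (1) and (2) of Theorem \ref{Thm:Main} now give \eqref{Eqn:LS}. Part (3), with $a=\Delta_*$, gives optimality whenever $w+\Delta_*^2>w-\rho^2$. In the remaining case the right side of \eqref{Eqn:LS} is zero. The last assertion is the case $h=0$.
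\end{proof}

\subsection{Failure of separation}

\begin{proof}[Proof of Proposition \ref{Prop:Negative}]
Write $K=K_\cD$. We begin with a criterion. Suppose that $g$ is bounded and continuous, that $\E\,g(v+\eps_0)=0$ for every value $v$ of the signal, and that some $\bU\in\cQ_\cD$ has a joining with $\bY$ for which $b=\E[U_0\,g(Y_0)]>0$. Let $\bar u$ be the projection of $u$ onto $[-K-1,K+1]$, choose $0<\eta<b/(2K+1)$, and set
\[
\ell(u,y)=A-\bar u\,(g(y)+\eta),
\]
with $A$ large enough that $\ell\ge0$. Then $L(u,v)=A-\eta\bar u$ at the values $v$ of the signal. In the family $\cD^{K+1}$, the constant model is therefore the only element of $\Theta_L(\bV)$. Its $\ell$-distortion from $\bY$ is $A-\eta(K+1)$, while
\[
\gamma_\ell(\bU,\bY)\le A-b+\eta K<A-\eta(K+1).
\]
Thus separation fails for $\cD^{K+1}$.

(1) There is a bounded continuous $g$ with $\E\,g(\eps_0)=0$ such that $F=\E[g(\eps_0)\mid\Pi]$ is not almost surely zero. The shifts of $U_0=\operatorname{sign}F$ form an ergodic zero entropy process, and $\E[U_0\,g(\eps_0)]=\E|F|>0$. Lemma \ref{Lemma:Model} gives a single zero entropy model that meets the criterion with $\bV=\bzero$.

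(2) Truncation and the contraction principle for random signs give
\[
\kappa(\cD:\bG)\le t\,\kappa(\cD:\bs)+K\,\E\bigl[|G_0|\mathbf 1(|G_0|>t)\bigr].
\]
Taking $t$ large and using Theorem \ref{Thm:A}(4), we see that $\kappa(\cD:\bs)>0$.

Let $z_1\ne z_2$ be in the support of $\eps_0$, and choose $0<\omega<\pi/|z_1-z_2|$. By the intermediate value theorem there is $\varphi$ such that $g(y)=\sin(\omega y-\varphi)$ satisfies $\E\,g(\eps_0)=0$. Since $g$ cannot vanish at both $z_1$ and $z_2$, we have $\E|g(\eps_0)|>0$. Let $\bV$ be i.i.d.\ and uniform on $\{0,\pi/\omega\}$. Then $\E\,g(v+\eps_0)=0$ for both values $v$, and $g(\bY)$ has the law of $(s_k|g(\eps_k)|)_k$ with $\bs$ independent of $\beps$. Jensen's inequality, applied conditionally on $\bs$, gives
\[
\kappa(\cD:g(\bY))\ge\E|g(\eps_0)|\,\kappa(\cD:\bs)>0.
\]
Theorem \ref{Thm:A}(3) gives a joining $[\bU,g(\bY)]$ attaining this value. Extending it to $\bY$ by conditional independence given $g(\bY)$ verifies the criterion.

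(3) Let $\mathbf S^{(j)}$ be the sum of $j\ge0$ independent copies of $\beps$. Let $b_j$ be the mean absolute deviation of $S_0^{(j)}$ about a median, so that $b_j\to\infty$ by the central limit theorem. Let $s_k$ record the side of the median on which $S_k^{(j)}$ lies, with ties broken independently so that $s_k$ is fair. Since $S_k^{(j)}$ is centered, $\E[S_k^{(j)}\mid\bs]=b_js_k$. Therefore
\[
\kappa(\cD:\mathbf S^{(j)})\ge b_j\,\kappa(\cD:\bs)\to\infty.
\]
Put $m=K+1$ and $\bV^{(j)}=m+\mathbf S^{(j)}$, and define
\[
F_j=\min_{\bU\in\cQ_\cD}\ \min_{\cJ(\bU,\bV^{(j)})}\E\bigl[U_0^2-2U_0V_0^{(j)}\bigr].
\]
Then $F_0\ge1-m^2$, while $F_j\le K^2+2Km-2\kappa(\cD:\mathbf S^{(j)})\to-\infty$. Choose $j$ with $F_{j+1}<F_0\le F_j$. For the constant model $a$, the corresponding quantity is $a^2-2am$ for every $j$, and this takes all values in $[-m^2,\infty)$. Choose $a$ with $F_{j+1}<a^2-2am<F_0$, and let $\bV=\bV^{(j)}$. Then $\bY$ has the law of $\bV^{(j+1)}$. In $\cD^a$, the constant model is the unique best fit to $\bV$ and is not a best fit to $\bY$. Since $L-\ell$ is constant, separation fails.
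\end{proof}

\section{Recoverable families (proofs)}

\subsection{Consistency}

A recoverable process that is close to $\bV$ can be sent through a Gaussian channel at low power to a receiver who knows $\bV$. It therefore has little entropy given $\bV$, and cannot follow the noise. The next lemma makes this precise.

\begin{lemma}\label{Lemma:Info}
Let $\cD$ be $\tau$-recoverable and let $K=K_\cD$. Let $\phi$ be a continuous function such that $\E\sup_{|u|\le K}|\phi(u,V_0,\eps_0)|<\infty$ and
\[
\E\exp\sum_{k<n}\phi(u_k,v_k,\eps_k)\le1
\]
for all $n$, all $u\in[-K,K]^n$, and all $v$ in the support of $V^n$. Then every admissible joining with $\bU\in\cQ_\cD$ and $P=\E(U_0-V_0)^2<\infty$ satisfies
\[
\E\,\phi(U_0,V_0,\eps_0)\le\tfrac12\log(1+P/\tau^2).
\]
\end{lemma}

\begin{proof}
Since $[\bV,\beps]$ is ergodic, almost every ergodic component of the joining is admissible. By concavity of the logarithm we may assume that the joining is ergodic, so that $\bU$ is $\tau$-recoverable.

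Let $\xi_k=q(U_k)$, where $q$ has finite range in $[-K,K]$. The Donsker--Varadhan inequality, relative to the product of the laws of $(\xi^n,V^n)$ and $\eps^n$, gives
\[
n\,\E\,\phi(\xi_0,V_0,\eps_0)\le I(\xi^n,V^n;\eps^n)=I(\xi^n;\eps^n\mid V^n)\le H(\xi^n\mid V^n).
\]
Let $\bZ=\bU+\tau\bG$, with $\bG$ independent of the joining. Then
\[
H(\xi^n\mid V^n)\le I(U^n;Z^n\mid V^n)+\sum_{k<n}H(\xi_k\mid Z^n).
\]
The coordinates of $Z^n-V^n$ have second moment $P+\tau^2$. By the Gaussian maximum entropy bound, the first term on the right is at most $\frac n2\log(1+P/\tau^2)$. Recoverability and martingale convergence give $H(\xi_0\mid Z_{-m},\dots,Z_m)\to0$, so the sum is $o(n)$. Divide by $n$ and let $n\to\infty$. Then let $q$ converge uniformly to the identity and use dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Rec}]
(1) Almost surely, the path of $[\bV,\beps]$ is generic for its law, $(V_k)_{k\ge0}\in\cU_\cD$, and $n^{-1}\sum_{k<n}\ell(V_k,Y_k)\to\E\,\ell(V_0,Y_0)$. Fix such a path, and let $(\hat\theta_n,\hat x_n)$ be any asymptotically minimizing sequence. Then
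\[
\limsup_nR_n(\hat\theta_n:\hat x_n)\le\E\,\ell(V_0,Y_0).
\]
Consider the continuous self-map of $\Theta\times\cX\times(\R^2)^{\N}$ that sends $(\theta,x)$ to $(\theta,T_\theta x)$ and shifts the last coordinate. Form the empirical measure of the first $n$ iterates of $(\hat\theta_n,\hat x_n,(V_k,\eps_k)_{k\ge0})$. These measures are tight. Hence every subsequence has a further subsequence along which $\hat\theta_n\to\theta$ and the measures converge weakly to an invariant measure. The limit defines an admissible joining with $\bU\in\cQ_\theta$. Since $\ell$ is nonnegative and continuous, $\E\,\ell(U_0,Y_0)\le\E\,\ell(V_0,Y_0)$. The averages in \eqref{Eqn:Track} converge along this subsequence to $P=\E(U_0-V_0)^2$.

By \eqref{Eqn:Central}, Lemma \ref{Lemma:Info} applies to
\[
\phi(u,v,z)=\beta\bigl[\ell(v,v+z)-\ell(u,v+z)\bigr]+\frac{(u-v)^2}{2\tau^2}.
\]
It gives $P/\tau^2\le\log(1+P/\tau^2)$, so $P=0$. Thus $\bU=\bV$ and $\bV\in\cQ_\theta$. As the first subsequence was arbitrary, both assertions follow.

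(2) Take $\beta=1/(4\sigma^2)$. The left side of \eqref{Eqn:Central} is at most
\[
\exp\bigl\{(2\beta^2\sigma^2-\beta)|u-v|^2\bigr\}=\exp\bigl\{-|u-v|^2/(8\sigma^2)\bigr\},
\]
which proves the first claim. For the second, let $\theta\in\Theta_\ell(\bY)$, take a joining as in \eqref{Eqn:Basic}, and put $P=\E(U_0-V_0)^2$. Expanding the squares in \eqref{Eqn:Basic} gives
\[
\Delta(\theta)^2\le P\le\Delta_*^2+2\,\E[(U_0-V_0)\eps_0].
\]
Apply Lemma \ref{Lemma:Info} to $\phi(u,v,z)=(u-v)z/(\sigma\tau)-(u-v)^2/(2\tau^2)$. Since $\log(1+x)\le x$, we obtain $\E[(U_0-V_0)\eps_0]\le\sigma P/\tau$. Hence $(1-2\sigma/\tau)P\le\Delta_*^2$, and Theorem \ref{Thm:A}(1) finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Threshold}]
Theorem \ref{Thm:Rec} shows that (a) implies (b). Assume (b), and choose the fits measurably. The expectation of each summand in \eqref{Eqn:Track} is at least $\E(V_0-\E[V_0\mid\bY])^2$. By bounded convergence this quantity is zero, which is (c).
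\end{proof}

\subsection{Recoverable subshifts}

We regard a subshift $X$ on a finite real alphabet as the model given by the shift and $f(x)=x_0$. A finite set $C\subset\R^N$ has \emph{error at most $p$ at level $\tau$} if there is a decoder that recovers each $c\in C$ from $c+\tau G^N$ with probability at least $1-p$. For $0<p\le1/8$ and $M\ge2$, put $p_j=2^{-j}p$ and
\[
\eta(p,M)=\sum_{j\ge0}\bigl(4p_j\log M+H(4p_j)\bigr)=O\bigl(p\log(M/p)\bigr).
\]

\begin{lemma}\label{Lemma:Code}
Let $C_0\subset\R^N$ have $M$ elements and error at most $p\le1/8$ at level $\tau$. There are integers $n_j$ and sets $C_j\subset C_0^{n_j}$ with
\[
\log|C_j|\ge n_j\bigl(\log M-\eta(p,M)\bigr)
\]
such that the subshifts $X_j$, consisting of all shifts of two-sided concatenations of words of $C_j$, decrease to a nonempty subshift $X$ that is $\tau'$-recoverable for every $\tau'<\tau$.
\end{lemma}

\begin{proof}
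Let $n_0=1$, and suppose that $C_j$ has error at most $p_j$. Regard $C_j$ as an alphabet, and let $C_{j+1}\subset C_j^k$ be a maximal set whose words differ pairwise in more than $4p_jk$ positions. Set $n_{j+1}=kn_j$. Maximality and the usual bound on the size of a Hamming ball give
\[
|C_{j+1}|\ge|C_j|^{(1-4p_j)k}\,e^{-kH(4p_j)}.
\]
To decode $C_{j+1}$, decode each of the $k$ letters and choose the nearest word. This succeeds if at most $2p_jk$ letters are wrong. Letter errors are independent and have probability at most $p_j$, so for $k$ large the error is at most $p_{j+1}$. The quantity $n_j^{-1}\log|C_j|$ decreases by at most $4p_j\log M+H(4p_j)$ at this step, which proves the size bound. The subshifts $X_j$ are nested, so $X$ is nonempty by compactness.

Let $\bU$ be stationary with paths in $X$. Fix $j$, and choose measurably a parsing of $\bU$ into words of $C_j$. Its phase takes $Nn_j$ values. Condition on the phase, and apply Fano's inequality to each complete word in $U^n$. Allowing for two incomplete words, we get
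\[
H(U^n\mid U^n+\tau G^n)\le\log(Nn_j)+2\log|C_j|+n\bigl(H(p_j)+p_j\log M\bigr).
\]
As $j$ is arbitrary, the left side is $o(n)$.

Let $I_n(t)=I(U^n;\sqrt t\,U^n+G^n)$. By \cite{GSV}, $2I_n'(t)$ is the minimum mean squared error for estimating $U^n$ from $\sqrt t\,U^n+G^n$. This error is nonincreasing in $t$, and observing the whole noisy sequence can only reduce it. With $t=\tau^{-2}$ and $t'=(\tau')^{-2}$, we obtain
\begin{align*}
H(U^n\mid U^n+\tau G^n)&\ge I_n(t')-I_n(t)\\
&\ge\frac n2(t'-t)\,\E\bigl(U_0-\E[U_0\mid\bU+\tau'\bG]\bigr)^2.
\end{align*}
The last expectation must therefore be zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Two}]
In Lemma \ref{Lemma:Code}, for each $n$ the subshifts $X$ and $X_j$ have the same words of length $n$ once $j$ is large. Entropy and mean width are infima of their normalized $n$-step versions, by subadditivity. It follows that
\begin{equation}\label{Eqn:Limit}
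\begin{gathered}
h(X)\ge\inf_j\frac{\log|C_j|}{Nn_j},\\
\kappa(X:\bG)\ge\inf_j\frac1{Nn_j}\E\max_{w\in C_j}\langle w,G^{Nn_j}\rangle.
\end{gathered}
\end{equation}

(1) Take $N=1$ and $\tau=3\sigma$. Let $C_0$ consist of $M$ points spaced so widely that $\eta(p,M)\le1$. Then $X$ is $2\sigma$-recoverable and $h(X)\ge\log M-1$.

(2) Choose $\tau$ and $\delta>0$ with $c\sigma<\tau<2\sigma/(1+2\delta)$. Let $N=M$, let $b=(1+2\delta)\tau\sqrt{2\log M}$, and let $C_0$ consist of the standard basis vectors of $\R^M$ multiplied by $b$. Decoding by the largest coordinate has error at most
\[
\PP\bigl(G_0<-\delta\sqrt{2\log M}\bigr)+M\,\PP\bigl(G_0>(1+\delta)\sqrt{2\log M}\bigr),
\]
which is bounded by $p=M^{-\delta^2}+M^{-2\delta}$. Hence $\eta=\eta(p,M)\to0$ as $M\to\infty$, and for large $M$ Lemma \ref{Lemma:Code} gives a $c\sigma$-recoverable subshift $X$.

We next bound its mean width from below. Split $G^{Mn_j}$ into $n_j$ blocks of length $M$, and let $A\in C_0^{n_j}$ mark the largest coordinate in each block. Then $A$ is uniform on $C_0^{n_j}$. Marton's inequality \cite{Marton} states that a law on $n$ letters having relative entropy $R$ with respect to a product law can be coupled to that law at expected Hamming distance at most $\sqrt{nR/2}$. The uniform law on $C_j$ has $R\le n_j\eta$. Thus a word $w(A)\in C_j$ nearest to $A$ differs from it in at most $n_j\sqrt{\eta/2}$ blocks on average.

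Put $\mu_M=\E\max_{0\le i<M}G_i$, so that $\mu_M\sim\sqrt{2\log M}$. Given $A$, each marked coordinate has mean $\mu_M$, and by symmetry each other coordinate has mean $-\mu_M/(M-1)\ge-\mu_M$. Evaluating \eqref{Eqn:Limit} at $w(A)$ gives
\[
\kappa(X:\bG)\ge\frac{b\mu_M}{M}\bigl(1-\sqrt{2\eta}\bigr).
\]

On $X$, let $T_0=T_1$ be the shift, and let $f_0=0$ and $f_1(x)=x_0$. This family is $c\sigma$-recoverable. Every $\bU\in\cQ_1$ has $\E U_0^2=b^2/M$, so $\bzero\in\cQ_0\setminus\cQ_1$. Model $0$ has distortion $\sigma^2$ from $\bY=\sigma\bG$. By Theorem \ref{Thm:A}(3), model $1$ has distortion
\[
\sigma^2+\frac{b^2}{M}-2\sigma\kappa(X:\bG)\le\sigma^2+\frac bM\Bigl(b-2\sigma\mu_M\bigl(1-\sqrt{2\eta}\bigr)\Bigr).
\]
Since $(1+2\delta)\tau<2\sigma$, this is less than $\sigma^2$ for large $M$. Then $\Theta_\ell(\bY)=\{1\}$, and Theorem \ref{Thm:A}(1) applies.
\end{proof}

\end{document}
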